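\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\widehat{\mathbb Z}_p}
\newcommand{\cL}{\mathcal L}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tK}{\widetilde K}
\newcommand{\tN}{\widetilde N}

\begin{document}

\title{Quantum invariants and cyclic symmetries of homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a prime $p\ge5$, we give necessary and sufficient conditions for a
homology sphere to share its Ohtsuki invariants, up to a given order, with a
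homology sphere on which $\Z_p$ acts, with or without fixed points. A free
action forces infinitely many congruences. The corresponding congruences for
knots include those of Andrews and Sellers for the Fishburn numbers.
\end{abstract}

\maketitle

\begin{quote}\small
{\it ``Symmetry \dots\ is one idea by which man through the ages has tried to
comprehend and create order, beauty, and perfection.''}
\hfill Hermann Weyl \cite{We}
\end{quote}

\section{Introduction}

Gilmer, Kania-Bartoszynska and Przytycki \cite{GKP} discovered that the
$SO(3)$-invariant of a $p$-periodic homology sphere at a $p$-th root of unity
is real modulo $p$, up to a phase. Two questions remain. Is this the only mark
that such a symmetry leaves on the quantum invariants? And what mark is left by
a free action, whose covering is not simple in the sense of \cite{GKP}? For
$p\ge5$ we answer both questions, to every finite order, for the Ohtsuki series
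$J_M\in\Z[[q-1]]$. This series determines the $SO(3)$-invariants of $M$ at all
roots of unity \cite{H2}.

Section \ref{s2} recalls two families of congruences, one from knot theory and
one from combinatorics. In section \ref{s3} we describe all actions of $\Z_p$
on homology spheres by means of knots. Section \ref{s4} collects what we need
about the Ohtsuki series and Habiro's two-variable invariant of a knot.

The main results are in section \ref{s5}. They rest on Theorem \ref{cover},
which computes modulo $p$ the whole Ohtsuki series of a symmetric homology
sphere from its quotient. Theorem \ref{fixed} says that for actions with fixed
points there is exactly one obstruction: modulo $(p,q^p-1)$, the series must
come from a unit of the group ring $\Z[\Z_p]$. This is strictly stronger than
the criterion of \cite{GKP} for every $p\ge5$. Theorem \ref{free} gives the
complete obstruction for free actions. It includes infinitely many congruences
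of Ramanujan type (Corollary \ref{support}). We prove that these conditions
are sufficient in section \ref{s6}. The last section has examples, among them
a topological proof of the congruences of Andrews--Sellers and Straub.

Congruences at roots of unity of order prime to $p$ appear in
\cite{Gi1,C2,CL,Q}, and the criterion of \cite{GKP} is carried over to other
Lie algebras in \cite{CL}. At $p$-th roots of unity, Gilmer's congruence for
simple covers \cite{Gi2} extends to some free actions but fails in general
\cite{GQ}. Garoufalidis and Kricker \cite{GK1} express the finite type
invariants of cyclic branched covers, over $\Q$, in terms of the full
Kontsevich integral of the branch knot.

Theorem \ref{cover} is proved in an appendix. The proof adapts Gilmer's trace
argument from \cite{GKP,Gi2} to roots of unity of order $p^m$.

\section{Periodic Knots and Fishburn Numbers}\label{s2}

Throughout, $p$ is an odd prime, $\Z_n$ is the cyclic group of order $n$, and
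$\Zp$ is the ring of $p$-adic integers. We write $h=q-1$.

\begin{definition}
A knot in $S^3$ is \emph{$n$-periodic} if it is invariant under a rotation of
order $n$ whose axis misses it. It is \emph{freely $n$-periodic} if it is
invariant under a free action of $\Z_n$.
\end{definition}

The model for \cite{GKP} was the following result of Murasugi \cite{Mu},
Przytycki \cite{P} and Traczyk \cite{T}.

\begin{theorem}
The Jones polynomial of a $p$-periodic knot satisfies
$V(q)\equiv V(q^{-1}) \mod (p,q^p-1)$.
\end{theorem}

Free periods of knots were studied by Hartley \cite{Ha} with the Alexander
polynomial, and by Chbili \cite{C1} with the Jones polynomial. Our model for
free actions has a different origin. The Fishburn numbers
$\xi(m)=1,1,2,5,15,53,\dots$ are defined by
\begin{equation}\label{fish}
\sum_{i\ge0}(1-q)(1-q^2)\cdots(1-q^i)=\sum_{m\ge0}\xi(m)(1-q)^m ;
\end{equation}
see \cite{Z}. The next theorem is due to Andrews and Sellers \cite{AS} for
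$k=1$ and to Straub \cite{St} in general.

\begin{theorem}\label{AS}
Let $p\ge5$ and $l\ge1$. Suppose that each pentagonal number $i(3i-1)/2$ is
congruent modulo $p$ to one of $0,1,\dots,p-1-l$. Then
$\xi(p^km-l)\equiv0\pmod{p^k}$ for all $k,m\ge1$.
\end{theorem}

We isolate the mechanism behind such congruences, following
\cite{AS,St,AKL}. By the Weierstrass division theorem, each $f\in\Zp[[h]]$ can
be written uniquely as
$$f=\sum_{i=0}^{p-1}q^if_i,\qquad f_i\in\Zp[[q^p-1]].$$

\begin{definition}
The \emph{support of $f$ modulo $p^k$} is the set of residues $i\in\F_p$ for
which $f_i\not\equiv0\pmod{p^k}$. The same definition applies to series with a
second variable.
\end{definition}

Multiplication by $q^c$ translates the support by $c$. The series supported in
a given set form a closed $\Zp[[q^p-1]]$-module.

\begin{lemma}\label{ram}
Let $1\le l<p$. If the support of $f$ modulo $p^k$ lies in
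$\{0,\dots,p-1-l\}$, then the coefficient of $h^{p^km-l}$ in $f$ is divisible
by $p^k$ for all $m\ge1$.
\end{lemma}

\begin{proof}
It is enough to take $f=q^y$, where $y\ge0$ has last base $p$ digit less than
$p-l$. The coefficient is $\binom ye$ with $e=p^km-l$, and we may assume that
$y\ge e$. The last $k$ digits of $e$ are $p-1,\dots,p-1,p-l$. So subtracting
$e$ from $y$ takes at least $k$ borrows, and Kummer's theorem on binomial
coefficients applies.
\end{proof}

\section{Homology Spheres with Cyclic Symmetry}\label{s3}

Homology spheres are integral and oriented. Actions are smooth and faithful,
and they preserve orientation. By Smith theory \cite{Br}, an action of $\Z_p$
on a homology sphere $M$ either is free or fixes a circle. If an action of the
second kind exists, $M$ is called \emph{$p$-periodic}.

Let $K$ be a knot in a homology sphere $N$. Its Alexander polynomial
$\Delta_K(x)$ is normalized to be symmetric, with $\Delta_K(1)=1$. Fix
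$n\ge1$. Let $\tN$ be the $n$-fold cyclic cover of $N$ branched along $K$, and
let $\tK\subset\tN$ be the lift of $K$.

\begin{definition}
The knot $K$ is \emph{$n$-admissible} if $\tN$ is a homology sphere. In this
case, for $a\in\Z$, we let $\tN(a)$ be the homology sphere obtained by $-1/a$
surgery on $\tK$, and we let $\tK(a)\subset\tN(a)$ be the core of the new solid
torus. Thus $\tN(0)=\tN$.
\end{definition}

By Fox's formula for the order of $H_1(\tN)$, the knot $K$ is $n$-admissible if
and only if $\prod_{\omega^n=1}\Delta_K(\omega)=\pm1$. Equivalently, $\Delta_K$
is a unit of $\Z[x]/(x^n-1)$.

\begin{theorem}\label{top}
\begin{enumerate}
\item If $K$ is $n$-admissible and $a$ is prime to $n$, then $\Z_n$ acts freely
on $\tN(a)$.
\item If $\Z_n$ acts freely on a homology sphere $M$, then $M$ contains an
invariant knot. For any such knot $K'$ we have $(M,K')=(\tN(a),\tK(a))$, for
some $n$-admissible $K$ and some $a$ prime to $n$.
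\item The $p$-periodic homology spheres are the manifolds $\tN(0)$ with $K$
$p$-admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) On the boundary of the exterior of $\tK$, a generator of the deck group
translates by $1/n$ of a meridian. A translation extends over the new solid
torus, and this one turns the core through the angle $\pm2\pi a/n$.

(2) Let $M_*=M/\Z_n$. Since $H_1(M)=0$, the map $H_1(M_*)\to\Z_n$ that
classifies the covering is an isomorphism. So a knot $K_*\subset M_*$ has
connected preimage $K'$ exactly when it generates $H_1(M_*)$.

Let $Y$ be the exterior of such a $K_*$. Then
$H^2(Y)=H_1(Y,\partial Y)=H_1(M_*,K_*)=0$. Hence $H_1(Y)=\Z$, and
$H_1(\partial Y)$ has an oriented basis $\mu,\lambda$ in which $\mu$ generates
$H_1(Y)$ and $\lambda$ bounds in $Y$. Filling $Y$ along $\mu$ gives a homology
sphere $N$ with a core $K$. Since $H_1(M_*)=\Z_n$, the meridian of $K_*$ is
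$n\mu-a\lambda$ with $a$ prime to $n$.

The exterior of $K'$ is the $n$-fold cyclic cover of $Y$, that is, the exterior
of $\tK$. If $\tilde\mu,\tilde\lambda$ are the lifts of $n\mu,\lambda$, then the
meridian of $K'$ is $\tilde\mu-a\tilde\lambda$. As $\tilde\lambda$ bounds,
$\tN$ is $1/a$ surgery on $K'\subset M$, and so it is a homology sphere.

(3) The quotient of a $p$-periodic homology sphere is a homology sphere
\cite[\S3]{GKP}. A knot in a homology sphere has only one $p$-fold cyclic
branched cover.
\end{proof}

We also need the total signature
$\sigma_n(K)=\sum_{\omega^n=1}\sigma_\omega(K)$, where $\sigma_\omega$ is the
Tristram--Levine signature. It is additive under connected sum, and it vanishes
when $\Delta_K=1$. For $n$-admissible $K$ it is the signature of an even
unimodular form, so it is divisible by $8$. We put
$$c(K)=\tfrac34\,\sigma_n(K).$$

\begin{remark}\label{surg}
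As in \cite[\S3]{GKP}, the pair $(N,K)$ is obtained from an unknot
$U\subset S^3$ by surgery on a framed link $L$ whose components have linking
number zero with $U$. Let $L^{(n)}$ be the preimage of $L$ in the $n$-fold
cover of $S^3$ branched along $U$. Then $L^{(n)}$ presents $(\tN,\tK)$ in the
same way. The signatures of the linking matrices satisfy
$\sigma(L^{(n)})-n\sigma(L)=\sigma_n(K)$; see \cite{GK1}.
\end{remark}

\section{$SO(3)$-Quantum Invariants as Power Series}\label{s4}

We use the notation
$$X=x+x^{-1}-2,\qquad
[j]_x=\frac{x^{j/2}-x^{-j/2}}{x^{1/2}-x^{-1/2}},\qquad
\theta_j=q^{(j^2-1)/4}.$$
For odd $j>0$, $[j]_x$ is a monic polynomial in $X$ of degree $(j-1)/2$. These
polynomials form a basis of $\Z[X]$, and $[p]_x\equiv X^{(p-1)/2}\pmod p$.

Let $\zeta$ be a root of unity of odd order $r\ge3$. We index colors by their
dimensions $j\in I_r=\{1,3,\dots,r-2\}$, so our color $j$ is $e_{j-1}$ in
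\cite{GKP}. At $q=\zeta$, a positive twist acts on this color by $\theta_j$.
Let $\tau_\zeta$ be the $SO(3)$-invariant of closed connected $3$-manifolds
containing colored framed links, normalized by $\tau_\zeta(S^3)=1$. The
following theorem is due to Beliakova, Chen and L\^e \cite{BCL}.

\begin{theorem}\label{int}
For $\zeta$ of any odd order, all values of $\tau_\zeta$ are algebraic integers.
\end{theorem}

An element of the ring
$\widehat{\Z[q]}=\varprojlim\Z[q]/((1-q)\cdots(1-q^i))$ has a value at each
root of unity and a Taylor series in $\Z[[h]]$. At a root of order $p^m$ the
series converges $p$-adically to the value. Put
$$P_k(x,q)=\prod_{i=1}^k(x+x^{-1}-q^i-q^{-i}).$$

\begin{theorem}[Habiro \cite{H2}]\label{hab}
Let $K$ be a zero-framed knot in a homology sphere $N$. There are
$a_k\in\widehat{\Z[q]}$ such that, for all $\zeta$ of odd order $r$ and all
$i\in I_r$,
$$\tau_\zeta(N,K\text{ colored }i)=[i]_\zeta\sum_{k\ge0}a_k(\zeta)P_k(\zeta^i,\zeta).$$
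\end{theorem}

For $N\ne S^3$, one presents $(N,K)$ by an algebraically split link and applies
the divisibility theorem and the surgery formula of \cite{H2}; see also
\cite{BBL}. Since $P_k\in(X,h)^k$, we obtain a series
$$F_K(x,q)=\sum_{k\ge0}a_k(q)P_k(x,q)\ \in\ R=\Z[[X,h]].$$
It is multiplicative under connected sum of pairs. Its value
$F_K(q,q)=a_0$ is the Ohtsuki series $J_N\in1+h\Z[[h]]$ of \cite{O1}.

The series $J_N$ and $F_K$ are also the images of the Kontsevich--LMO invariant
under the $sl_2$ weight system \cite{O2,GR}. We need three consequences of
this, two of which concern surgery on graph claspers \cite{H1,GGP}. Take a
theta graph in the complement of an unknot $U$, with its edges oriented from
one vertex to the other. Suppose that the edges cross a disk spanning $U$
algebraically $k_1,k_2,k_3$ times. Insert $b-1$ small bubbles in the first edge.
The result is a clasper $G_b(k_1,k_2,k_3)$ with $2b$ vertices and no leaves.

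\begin{theorem}\label{loops}
\begin{enumerate}
\item $F_K(x,1)=1/\Delta_K(x)$.
\item Surgery on a homology sphere along a connected graph clasper with at
least $2b$ trivalent vertices gives a homology sphere with the same Ohtsuki
series modulo $h^b$.
\item Surgery on $G=G_b(k_1,k_2,k_3)$ turns $U$ into a knot $K_G$ in a homology
sphere, with $\Delta_{K_G}=1$ and
$$F_{K_G}\equiv1\pm2^{2b-1}h^b\,w(k_1,k_2,k_3)\mod h^{b+1},\qquad
w(k_1,k_2,k_3)=\sum_{i\ne j}x^{k_i-k_j}.$$
A half twist in one edge of $G$ reverses the sign.
\end{enumerate}
\end{theorem}

Part (1) is the Melvin--Morton--Rozansky theorem \cite{BG,GK2}. Part (2) holds
because the coefficients of $J_N$ are of finite type \cite{O2,GGP}. Part (3) is
the $sl_2$ case of a theorem of Garoufalidis and Rozansky \cite{GR}: the first
term of the loop expansion changed by the surgery is $\pm G$, with beads
$x^{k_i}$ on its edges. Under the weight system each bubble gives a factor $4$.
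The theta graph gives a term $2x^{k_i-k_j}$ for each of the six ways to
distribute the three weights of the adjoint representation over its edges.

Finally, we introduce the operator that will describe surgery on a knot.

\begin{lemma}\label{T}
The rule $T[j]_x=\theta_j[j]_x$, for odd $j$, defines a continuous
$\Z[[h]]$-linear automorphism of $R$. It is the identity modulo $h$, and it
preserves each ideal $(X,h)^k$. For $a\in\Z$,
\begin{equation}\label{lead}
T^a(X^k)\big|_{x=q}\equiv a^k\frac{(2k+1)!}{k!}\,h^k\mod h^{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=e^y$ and $s=2\sinh(y/2)$, so that $X=s^2$. The operator
$D=s^{-1}(\partial_y^2-\frac14)s$ satisfies
$$D[j]_x=\tfrac{j^2-1}4[j]_x,\qquad DX^k=k(k+1)X^k+2k(2k+1)X^{k-1}.$$
Hence $T^a=\sum_mh^m\binom{aD}m$. By the first formula, $\binom{aD}m$ preserves
$\Z[X]$. By the second, $\binom{aD}mX^k$ is divisible by $X^{k-m}$ for $m\le k$,
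and its constant term is $a^k(2k+1)!/k!$ for $m=k$. All the claims follow,
since $X=h^2/q$ when $x=q$.
\end{proof}

\section{$SO(3)$-Quantum Invariants and Cyclic Group Actions}\label{s5}

Our results depend on the following formula, which is proved in the appendix.
For $F\in R$, the series $F(x,q^p)$ is obtained by substituting $q^p-1$ for $h$
and leaving $X$ alone.

\begin{theorem}\label{cover}
Let $K$ be $n$-admissible and let $a\in\Z$. Then $F_{\tK(a)}=T^aF_{\tK}$. If
$p^k$ divides $n$, there is a series $F\in R$ with
$$F_{\tK}(x,q)\equiv q^{c(K)}F(x,q^p)\mod p^k.$$
If $n=p$, we may take $F=F_K$.
\end{theorem}

Define
$$\cL_a(F)=T^a\big(F(x,q^p)\big)\big|_{x=q},\qquad
\psi_j=\cL_a([j]_x)=q^{a(j^2-1)/4}[j]_q .$$
For $p$-admissible $K$, setting $x=q$ in Theorem \ref{cover} gives
\begin{equation}\label{main}
J_{\tN(a)}\equiv q^{c(K)}\cL_a(F_K)\mod p.
\end{equation}
By Theorem \ref{top}, this covers every action of $\Z_p$ on a homology sphere.
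By Lemma \ref{T},
\begin{equation}\label{cont}
\cL_a(X^dF)\equiv0\mod h^d,\qquad \cL_a(hF)\equiv h^p\cL_a(F)\mod p.
\end{equation}
Note also that
\begin{equation}\label{exp}
(q-1)\psi_j=q^{e(j)}-q^{e(-j)},\qquad e(j)=\frac{a(j^2-1)}4+\frac{j+1}2 .
\end{equation}
If $p\nmid a$, completing the square shows that the residues of the $e(j)$ form
a set $S_a=\{b_0+ay^2: y\in\F_p\}$, for some $b_0$. It has $(p+1)/2$ elements.

\begin{corollary}\label{support}
Let $p^k$ divide $n$, with $k\ge1$.
\begin{enumerate}
\item If $\Z_n$ acts freely on a homology sphere $M$, then the support of
$(q-1)J_M$ modulo $p^k$ lies in a set $\{b+ay^2:y\in\F_p\}$ with $p\nmid a$. In
particular, there is an integer $s$ such that the coefficient of $h^{p^km-1}$ in
$q^s(q-1)J_M$ is divisible by $p^k$ for every $m\ge1$.
\item Let $K'\subset S^3$ be freely $n$-periodic, with
$\Delta_{K'}=1+\delta X+\cdots$, and let $a$ be as in Theorem \ref{top}. Then
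the support of $F_{K'}$ modulo $p^k$ lies in
$\{a(y^2-1+24\delta)/4:y\in\F_p\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $K'\subset M$ be an invariant knot. By Theorems \ref{top} and \ref{cover},
$F_{K'}\equiv q^cT^a(F(x,q^p))$ modulo $p^k$, with $p\nmid a$. The series
$F(x,q^p)$ is a limit of $\Z[[q^p-1]]$-linear combinations of the $[j]_x$. So
the support of $F_{K'}$ consists of residues $c+a(j^2-1)/4$, and by \eqref{exp}
the support of $(q-1)J_M$ lies in $c+S_a$. Some translate of this set misses
$p-1$, so Lemma \ref{ram} gives the rest of (1).

For (2), setting $q=1$ gives $F(x,1)\equiv1/\Delta_{K'}=1-\delta X+\cdots$
modulo $p$. By \eqref{lead} and \eqref{cont}, the coefficient of $h$ in
$J_M\equiv q^c\cL_a(F)$ is $c-6a\delta$ modulo $p$. Since $J_{S^3}=1$, we get
$c\equiv6a\delta$.
\end{proof}

We come to the two main theorems.

\begin{definition}
An element of $\F_p[q]/(q^p-1)=\F_p[[h]]/(h^p)$ is a \emph{global unit} if it is
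the reduction of a unit of $\Z[q]/(q^p-1)$.
\end{definition}

\begin{theorem}\label{fixed}
Let $p\ge5$ and $d\ge p$. For a homology sphere $M$, the following are
equivalent.
\begin{enumerate}
\item There is a $p$-periodic homology sphere $M'$ with $J_{M'}\equiv J_M$ in
$\Z[[h]]/(h^d)$.
\item The reduction of $J_M$ modulo $(p,h^p)$ is a global unit.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{free}
Let $p\ge5$ and $d\ge1$. For a homology sphere $M$, the following are
equivalent.
\begin{enumerate}
\item There is a homology sphere $M'$ with a free $\Z_p$ action and with
$J_{M'}\equiv J_M$ in $\Z[[h]]/(h^d)$.
\item There are integers $a,c$ with $p\nmid a$, and series
$f_1,f_3,\dots,f_p\in\F_p[[h]]$, such that $\sum_jf_j(0)[j]_q$ is a global unit
and
$$J_M\equiv q^c\sum_{j=1,3,\dots,p}f_j(h^p)\,q^{a(j^2-1)/4}[j]_q\mod(p,h^d).$$
\end{enumerate}
\end{theorem}

In both theorems, (1) asks for equality of integers, while (2) is a condition
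modulo $p$. We show here that (1) implies (2), and we prove the converses in the
next section. The following lemma shows that the congruence in
Theorem \ref{free} is the support condition of Corollary \ref{support}.

\begin{lemma}\label{basis}
Let $p\nmid a$. Let $W$ be the $\F_p[[h^p]]$-module of all $f\in\F_p[[h]]$ such
that $(q-1)f$ is supported in $S_a$. Then $\psi_1,\psi_3,\dots,\psi_p$ are
linearly independent modulo $h^p$, and they form a basis of $W$.
\end{lemma}

\begin{proof}
The $\F_p$-span of $\psi_1,\dots,\psi_{p-2}$ is that of the $\cL_a(X^k)$ with
$k\le(p-3)/2$. By \eqref{lead}, $\cL_a(X^k)$ has order exactly $k$ in $h$ in
this range, and $\psi_p$ has order $p-1$. This proves the first claim. So
$\psi_1,\dots,\psi_p$ span a direct summand $\Psi$ of $\F_p[[h]]$ of rank
$(p+1)/2$ over $\F_p[[h^p]]$. By \eqref{exp}, $\Psi\subset W$. Multiplication by
$q-1$ embeds $W$ in a free module of rank $|S_a|=(p+1)/2$. Thus $W/\Psi$ is
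torsion-free of rank zero.
\end{proof}

\begin{proof}[Proof that (1) implies (2) in Theorems \ref{fixed} and \ref{free}]
We may assume that $M=M'=\tN(a)$ for a $p$-admissible knot $K$. By
Theorem \ref{loops}(1), $F_K(x,1)$ reduces modulo $(p,x^p-1)$ to a symmetric
global unit. Write this unit as $\sum_{j=1,3,\dots,p}n_j[j]_x$.

In Theorem \ref{fixed} we have $a=0$. Then \eqref{main} gives
$J_M\equiv q^{c(K)}F_K(q,1)$ modulo $(p,h^p)$, which is a global unit.

In Theorem \ref{free} we have $p\nmid a$. By Corollary \ref{support} and its
proof, $\cL_a(F_K)$ lies in $W$ modulo $p$. So it equals
$\sum_{j\le p}f_j(h^p)\psi_j$ for suitable $f_j$, and we need only show that
$f_j(0)=n_j$.

The difference $F_K(x,1)-\sum n_j[j]_x$ is a multiple of
$X^{(p+1)/2}=X[p]_x$ in $\F_p[[X]]$. The polynomial multiples of $X[p]_x$ are
spanned by
$$(x^i+x^{-i}-2)[p]_x=[p+2i]_x+[p-2i]_x-2[p]_x,\qquad i\ge1.$$
Modulo $q^p-1$ we have $\theta_{p+2i}\equiv\theta_{p-2i}$ and
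$q[p]_q\equiv[p]_q$. So $\cL_a$ sends each of these polynomials to
$$\theta_{p+2i}^a(q^i+q^{-i})[p]_q-2\theta_p^a[p]_q\equiv0 .$$
Together with \eqref{cont}, this gives $\cL_a(F_K)\equiv\sum n_j\psi_j$ modulo
$(p,h^p)$. By Lemma \ref{basis}, $f_j(0)=n_j$.
\end{proof}

\section{Sufficiency of the Criteria}\label{s6}

In this section $p\ge5$. We construct symmetric homology spheres one
coefficient at a time. The point is that the two-variable invariant of the
quotient can be changed at will modulo $p$ in order $b$, by claspers that affect
the covering manifold only from order $pb$ on.

\begin{lemma}\label{group}
The Ohtsuki series of homology spheres form a subgroup $\Gamma_d$ of the units
of $\Z[h]/(h^d)$. If $b\ge1$, $e\in\Z$ and $1+pe\,h^b\in\Gamma_{b+1}$, then
$1+e\,h^b\in\Gamma_{b+1}$.
\end{lemma}

\begin{proof}
Connected sum makes $\Gamma_d$ a monoid. Apply Theorem \ref{loops}(3) to
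$G_l(0,0,0)$ and set $x=q$. This shows that $\Gamma_d$ contains series
$1\pm3\cdot4^lh^l+\cdots$, with both signs, for each $l\ge1$. If
$f\in\Gamma_d$ is $1$ modulo $h^l$, then $f^{3\cdot4^l}$ times a power of one of
these series is $1$ modulo $h^{l+1}$. Repeating this, we see that $f$ is
invertible in $\Gamma_d$. The integers $e$ with $1+eh^b\in\Gamma_{b+1}$
therefore form a group. It contains $3\cdot4^b$, which is prime to $p$, and the
second claim follows.
\end{proof}

\begin{lemma}\label{span}
The polynomials $w(k_1,k_2,k_3)$, with $k_1,k_2,k_3$ not all congruent modulo
$p$, span $\F_p[X]$.
\end{lemma}

\begin{proof}
Put $y_k=x^k+x^{-k}$. Then $w(1,0,0)=2+2y_1$, $w(2,0,0)=2+2y_2$, and
$w(k,1,0)=y_k+y_{k-1}+y_1$ for $k\ge2$. Thus
$$2w(1,0,0)+w(2,0,0)-2w(2,1,0)=6.$$
So the span contains $1$, then $y_1$, and by induction every $y_k$.
\end{proof}

\begin{proposition}\label{real}
Let $a,c\in\Z$, $d\ge1$ and $F\in\F_p[[X,h]]$. Suppose that $F(x,1)$ agrees
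modulo $x^p-1$ with the reduction of a symmetric unit $\varepsilon$ of
$\Z[x]/(x^p-1)$ such that $\varepsilon(1)=1$. Let $M$ be a homology sphere with
$$J_M\equiv q^c\cL_a(F)\mod(p,h^d).$$
Then there is a $p$-admissible knot $K$ with $J_{\tN(a)}\equiv J_M$ in
$\Z[[h]]/(h^d)$.
\end{proposition}

\begin{proof}
Choose $s$ with $p^s\ge d$, so that $q^{p^s}\equiv1$ modulo $(p,h^d)$. For
$b=1,\dots,d$ we construct a $p$-admissible knot $K\subset N$ such that
\begin{enumerate}
\item[(i)] $c(K)\equiv c\pmod{p^s}$;
\item[(ii)$_b$] $F_K\equiv F\mod(p,X^d,h^b)$;
\item[(iii)$_b$] $J_{\tN(a)}\equiv J_M\mod h^b$.
\end{enumerate}

Let $b=1$. Lift $\varepsilon^{-1}$ to a polynomial $\Delta_0\in\Z[X]$. The
polynomial $X[p]_x$ is divisible by $x^p-1$, and modulo $p$ it generates the
kernel of $\F_p[[X]]\to\F_p[x]/(x^p-1)$. So we can add a multiple of $X[p]_x$ to
$\Delta_0$ and obtain a polynomial $\Delta$ with $\Delta\equiv F(x,1)^{-1}$
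modulo $(p,X^d)$. It is symmetric and equals $1$ at $x=1$. By Seifert's theorem
it is the Alexander polynomial of a knot in $S^3$. This knot is $p$-admissible
and satisfies (ii)$_1$.

To arrange (i), write $p=6u\pm1$. Both trefoils have Alexander polynomial
$1+X=x^{-1}(x^3+1)/(x+1)$, so they are $p$-admissible. Their total signatures
are $8u$ and $-8u$. Take the connected sum of our knot with $i$ right-handed and
$p^s-i$ left-handed trefoils. This multiplies $\Delta$ by $(1+X)^{p^s}$, which
is $1$ modulo $(p,X^d)$, and it changes $c(K)$ by $6u(p^s-2i)$. Since
$p\nmid12u$, some choice of $i$ gives (i). Condition (iii)$_1$ always holds.

Now let $b<d$, and suppose that $K$ satisfies (i), (ii)$_b$ and (iii)$_b$. By
\eqref{main} and \eqref{cont}, $J_{\tN(a)}\equiv J_M$ modulo $(p,h^d,h^{pb})$.
Both $d$ and $pb$ exceed $b$. Hence, for some $e\in\Z$,
$$J_M/J_{\tN(a)}\equiv1+pe\,h^b\mod h^{b+1}.$$
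By Lemma \ref{group} there is a homology sphere $Q$ with $J_Q\equiv1+eh^b$
modulo $h^{b+1}$. Replace $N$ by $N\#Q$. This adds $p$ copies of $Q$ to
$\tN(a)$, so (iii)$_{b+1}$ now holds. It multiplies $F_K$ by $J_Q$ and changes
neither $\Delta_K$ nor $c(K)$, so (i) and (ii)$_b$ still hold.

It remains to obtain (ii)$_{b+1}$. Let $G=G_b(k_1,k_2,k_3)$, with the $k_i$ not
all congruent modulo $p$, and replace $K$ by $K\#K_G$. Since $\Delta_{K_G}=1$,
this preserves admissibility and (i). By Theorem \ref{loops}(3), it adds
$\pm2^{2b-1}h^bw(k_1,k_2,k_3)/\Delta_K$ to $F_K$ modulo $h^{b+1}$. By
Lemma \ref{span}, finitely many such moves achieve (ii)$_{b+1}$.

Each move is a surgery on a copy of $G$ in a neighborhood of a meridian of $K$.
It changes $\tN(a)$ by surgery on the preimage of $G$. Some cycle of $G$ has
linking number with $K$ prime to $p$, so this preimage is connected. It has
$2pb\ge2(b+1)$ vertices. By Theorem \ref{loops}(2), condition (iii)$_{b+1}$ is
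not disturbed.
\end{proof}

\begin{proof}[Proof that (2) implies (1) in Theorems \ref{fixed} and \ref{free}]
Every unit of $\Z[q]/(q^p-1)$ has the form $\pm q^i\varepsilon(q)$, with
$\varepsilon$ symmetric and $\varepsilon(1)=1$. This follows from the
corresponding fact for the $p$-th cyclotomic field \cite[Proposition 1.5]{Wa}.
For the units in (2) the sign is $+$, because $J_M$ has constant term $1$.

In Theorem \ref{fixed} we thus have $q^{-c}J_M\equiv\varepsilon(q)$ modulo
$(p,h^p)$ for some $c$. Represent $\varepsilon$ by a polynomial in $X$. Modulo
$p$, the series $\cL_0(X^k)$ and $\cL_0(hX^k)$ have orders $2k$ and $p+2k$. So
we can solve $J_M\equiv q^c\cL_0(F)\pmod p$, term by term, with
$$F\in\varepsilon+X^{(p+1)/2}\F_p[[X]]+h\,\F_p[[X]].$$
Apply Proposition \ref{real} with $a=0$.

In Theorem \ref{free} the reduction of the unit is symmetric, which forces
$q^i=1$. Apply Proposition \ref{real} to $F=\sum_jf_j(h)[j]_x$, and then
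Theorem \ref{top}(1).
\end{proof}

\begin{remark}
The manifold $M'$ depends on $d$, and nothing is claimed about symmetries of $M$
itself. What the theorems show is that no further obstruction to a $\Z_p$ action
can be read from finitely many Ohtsuki invariants. Our proof of sufficiency does
not cover $p=3$, and we have not treated $p=2$.
\end{remark}

\section{Examples}\label{s7}

We start with the Poincar\'e homology sphere $\Sigma$. Its Ohtsuki series is
\cite{LZ,H2}
\begin{align*}
J_\Sigma&=\frac1{1-q}\sum_{k\ge0}q^k(1-q^{k+1})(1-q^{k+2})\cdots(1-q^{2k+1})\\
&=1-6h+45h^2-464h^3+6224h^4-102816h^5+2015237h^6-45679349h^7+\cdots.
\end{align*}
It is the $5$-fold cover branched along the right-handed trefoil $K$. Here
$c(K)=-6$ and $a_k=(-1)^kq^{-k(k+3)/2}$, so that $F_K\equiv(1+X)^{-1}+2Xh$
modulo $(X^2h,h^2)$. Formula \eqref{main} predicts
$$J_\Sigma\equiv q^{-6}F_K(q,q^5)\equiv1-h+h^3-h^4-h^5+2h^6+h^7\mod(5,h^8),$$
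which agrees with the series above.

The circle action on $\Sigma$ contains a free action of $\Z_{7^k}$ for each $k$.
One finds
$$J_\Sigma\equiv-1-q+q^2+q^3+q^4\equiv q^5\big(-[1]_q-q^2[3]_q+q^6[5]_q\big)\mod(7,h^7).$$
This is the form required by Theorem \ref{free}, with $a=1$ and $c=5$. The
global unit is $-[1]_q-[3]_q+[5]_q=q^2-1+q^{-2}$.

We also see that the support of $(q-1)J_\Sigma$ modulo $7$ contains $0,2,5$. The
only sets $\{b+ay^2\}$ with this property are $\{0,2,5,6\}$ and $\{0,1,2,5\}$,
and both miss $3$ and $4$. By Corollary \ref{support} and Lemma \ref{ram}, the
coefficients of $h^{7^km-1}$ and $h^{7^km-2}$ in $q^2(q-1)J_\Sigma$ are divisible
by $7^k$ for all $k,m\ge1$. The first two of these are $5341=7\cdot763$ and
$-90832=-7\cdot12976$.

Next let $M_a$ be $-1/a$ surgery on the figure-eight knot, for which all the
$a_k$ equal $1$. At a fifth root of unity, formulas \eqref{tj} and \eqref{tr} of
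the appendix give $\tau_\zeta(M_a)=\zeta^{2a}[3]_\zeta-\zeta-\zeta^{-1}$. For
$a\equiv2\pmod5$ it follows that
$$(q-1)J_{M_a}\equiv-1+2q-q^2-q^3+q^4\mod(5,q^5-1).$$
The support is all of $\F_5$, so none of these manifolds admits a free $\Z_5$
action.

We now return to the Fishburn numbers.

\begin{proof}[Proof of Theorem \ref{AS}]
The right-handed trefoil $K'$ is an orbit of the circle action
$(z_1,z_2)\mapsto(t^2z_1,t^3z_2)$ on $S^3$. The subgroup of order $n=p^k$ acts
freely. Let $\mu',\lambda'$ be the meridian and longitude of $K'$. A generator
of the subgroup translates the boundary torus by $(6\mu'+\lambda')/n$. In the
proof of Theorem \ref{top}, a generator translates it by
$\tilde\mu/n=(\mu'+a\lambda')/n$. Hence $6a\equiv1\pmod n$.

Since $\delta=1$, Corollary \ref{support} shows that the support of $F_{K'}$
modulo $p^k$ consists of residues $1+(y^2-1)/24$. Now $F_{K'}(1,q)$ is the
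Kashaev invariant of the trefoil, which is $q$ times the series \eqref{fish}
\cite{HL}. So the support of \eqref{fish} consists of residues $(y^2-1)/24$.
Writing $y=6i-1$, we recognize these as the pentagonal residues.
Lemma \ref{ram} completes the proof.
\end{proof}

\begin{remark}
Similar congruences for the torus knots $T(3,2^t)$ were proved in \cite{B+},
using identities with partial theta functions. Corollary \ref{support} needs no
such identity. It applies to every freely periodic knot, hyperbolic ones
included, and to each coefficient of $F_{K'}$ as a series in $X$.
\end{remark}

\begin{remark}
We compare Theorem \ref{fixed} with \cite{GKP}. Let $\zeta$ have order $p\ge5$.
The criterion of \cite{GKP} says that some $f=q^{-c}J_M$ is symmetric modulo
$(p,h^{p-1})$. Since $f(q)-f(q^{-1})$ is zero or has odd order in $\F_p[[h]]$,
$f$ is then symmetric modulo $(p,h^p)$. The symmetric elements of
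$1+h\F_p[h]/(h^p)$ form an elementary abelian group $B$ of rank $(p-1)/2$.

For $f\in\Z[q]/(q^p-1)$ with $f(1)=1$, the norm of $f(\zeta)$ modulo $p^2$
depends only on $f$ modulo $p$, because multiples of $1-\zeta$ have trace
divisible by $p$. So a $p$-periodic homology sphere also satisfies
\begin{equation}\label{norm}
\operatorname{Norm}\tau_\zeta(M)\equiv1\pmod{p^2}.
\end{equation}
This does not follow from \cite{GKP}. Surgery on $G_{p-1}(0,0,0)$ gives a
homology sphere with $J_M\equiv1+3([p]_q-p)$ modulo $(p,h^p)$. It has
$\tau_\zeta(M)\equiv1\pmod p$, and the norm is $1+3p$ modulo $p^2$.

Suppose that $p$ is a regular prime. The symmetric units $\varepsilon$ with
$\varepsilon(1)=1$ form a free abelian group of rank $(p-3)/2$. By Kummer's lemma
\cite[Theorem 5.36]{Wa}, those that are $1$ modulo $p$ are $p$-th powers. So the
global units have index $p$ in $B$. For regular $p$, then, condition (2) of
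Theorem \ref{fixed} is equivalent to the criterion of \cite{GKP} together with
\eqref{norm}.
\end{remark}

\section*{Appendix: Quantum invariants of cyclic covers}

We prove Theorem \ref{cover}. At first $\zeta$ may have any odd order $r\ge3$,
and we write $[j]=[j]_\zeta$. The invariant $\tau_\zeta$ comes from a modular
category defined over $\Q(\zeta)$ \cite{BHMV,Tu}. Its simple objects $V_j$,
$j\in I_r$, have dimensions $[j]$ and twists $\theta_j$. The Hopf link colored
$i,j$ has value $[ij]$. Put $g_\pm=\sum_{j}[j]^2\theta_j^{\pm1}$. Then
\begin{equation}\label{orth}
\sum_{l\in I_r}[il][jl]=g_+g_-\,\delta_{ij},\qquad
\nu:=g_+/g_-=\pm\zeta^{-3/2},
\end{equation}
where $\zeta^{1/2}=\zeta^{(r+1)/2}$. The second formula follows by completing
the square in the Gauss sum $g_+$.

Let $\Omega=g_+^{-1}\sum_j[j]V_j$. Suppose that a manifold is given by surgery
on $L$ and contains a colored link $C$. If the linking matrix of $L$ is
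nonsingular and has $b_-(L)$ negative eigenvalues, then
$\tau_\zeta=\nu^{b_-(L)}\langle L(\Omega)\cup C\rangle$. For arbitrary $L$, the
invariant is a root of unity times $\langle L(\Omega)\cup C\rangle$.

For a knot $K\subset N$, define numbers $t_j(K)$ by
$$\tau_\zeta(N,K\text{ colored }i)=\sum_{j\in I_r}[ij]\,t_j(K),\qquad i\in I_r.$$
They exist and are unique by \eqref{orth}. As a polynomial in $X$, $[r]_x$ has
simple roots, given by $x=\zeta^i$ with $i\in I_r$. It divides $P_k(x,\zeta)$
for $k\ge(r-1)/2$. Since $[ij]/[i]=[j]_{\zeta^i}$, Theorem \ref{hab} gives
\begin{equation}\label{tj}
F_K(x,\zeta)=\sum_{j\in I_r}t_j(K)[j]_x\quad\text{in }\Z[\zeta][X]/([r]_x).
\end{equation}

\begin{lemma}\label{trace}
Let $K$ be $n$-admissible. For $j\in I_r$ there are matrices $E_j$, with
characteristic polynomials over $\Z[\zeta]$, such that
\begin{equation}\label{tr}
t_j(K)=\Tr E_j,\qquad t_j(\tK(a))=\zeta^{c(K)}\theta_j^a\Tr E_j^n .
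\end{equation}
\end{lemma}

\begin{proof}
Take $U$ and $L$ as in Remark \ref{surg}. Then $L$ is the closure about $U$ of a
framed tangle. Mark one interior point of the tangle on each component of $L$.

Let $V$ be the direct sum, over all colorings of the bottom endpoints, of the
corresponding tensor products. Define $E\in\operatorname{End}(V)$ by summing the
morphism of the tangle over all colorings of its components, with a factor
$[j]/g_+$ for each marked point of color $j$. Let $E_j'$ be the map induced by
$E$ on $\operatorname{Hom}(V_j,V)$.

Since the linking numbers with $U$ vanish, each component of $L^{(m)}$ carries
exactly one lifted marked point. So the closure of $E^m$ is $L^{(m)}(\Omega)$.
A circle colored $i$ around a strand colored $j$ acts by $[ij]/[j]$. Hence, for
all $m\ge1$,
\begin{equation}\label{clos}
\langle L^{(m)}(\Omega)\cup U\text{ colored }i\rangle=\sum_j[ij]\Tr(E_j')^m .
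\end{equation}

Now color $U$ by $\Omega$, and add a meridian of $U$ colored $j$. By
\eqref{orth} and \eqref{clos}, the value of this link is $g_-\Tr(E_j')^m$. By
Theorem \ref{int}, it is an algebraic integer for every $m$.

Let $\alpha$ be a nonzero eigenvalue of $E_j'$. Inverting a Vandermonde matrix,
we can write $\alpha^m$ as a linear combination of finitely many traces
$\Tr(E_j')^{m+l}$, with algebraic coefficients that do not depend on $m$. So all
powers of $\alpha$ lie in one finitely generated $\Z$-module, and $\alpha$ is an
algebraic integer. As $E_j'$ is defined over $\Q(\zeta)$, its characteristic
polynomial has coefficients in $\Z[\zeta]$.

Put $E_j=\nu^{b_-(L)}E_j'$. By \eqref{clos}, $t_j(K)=\Tr E_j$ and
$$t_j(\tK)=\nu^{b_-(L^{(n)})-nb_-(L)}\Tr E_j^n=\nu^{-\sigma_n(K)/2}\Tr E_j^n
=\zeta^{c(K)}\Tr E_j^n .$$
The last step uses that $8$ divides $\sigma_n(K)$.

Finally, a presentation of $(\tN(a),\tK(a))$ is obtained by giving $L^{(n)}$
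$a$ full twists along a disk spanning $U$. This does not change the linking
matrix, and it multiplies $(E_j')^n$ by $\theta_j^a$.
\end{proof}

\begin{lemma}\label{dwork}
Let $E$ be a matrix with characteristic polynomial over $\Z[\zeta]$. Then
$\Tr E^p\equiv(\Tr E)^p\pmod p$. If $p^k$ divides $n$, then
$\Tr E^n\in\Z[\zeta^p]+p^k\Z[\zeta]$.
\end{lemma}

\begin{proof}
Write $\det(1-zE)=\prod_{d\ge1}(1-w_dz^d)$ with $w_d\in\Z[\zeta]$. Taking
logarithms gives $\Tr E^n=\sum_{d\mid n}d\,w_d^{n/d}$, and the first claim
follows.

Each $w\in\Z[\zeta]$ satisfies $w^p\equiv w'\pmod p$ for some
$w'\in\Z[\zeta^p]$. Hence $w^{p^i}\equiv(w')^{p^{i-1}}\pmod{p^i}$ for $i\ge1$.
The terms of the sum with $p^k\mid d$ vanish modulo $p^k$. In any other term,
$p^{k-i}\mid d$ and $p^i\mid n/d$ for some $i\ge1$. So that term lies in
$\Z[\zeta^p]+p^k\Z[\zeta]$.
\end{proof}

From now on $r=p^m$. Put $\widehat R=\Zp[[X,h]]$ and
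$A_m=\Zp[\zeta][X]/([r]_x)$. Since $[r]_x\equiv X^{(r-1)/2}\pmod p$, the ring
$A_m$ is a quotient of $\widehat R$. The image of $F_K$ in $A_m$ is \eqref{tj}.

\begin{lemma}\label{limit}
If the image of $f\in\widehat R$ lies in $p^kA_m$ for all large $m$, then
$f\in p^k\widehat R$.
\end{lemma}

\begin{proof}
Let $f_l\in\Zp[[h]]$ be the coefficient of $X^l$ in $f$. We have
$[r]_x=\prod_{i=0}^{m-1}[p]_{x^{p^i}}\in(p,X)^m$. So, for large $m$, the value of
$f_l$ at $q=\zeta$ is divisible by $p^k$. If $f_l\ne0$, write $f_l=p^\mu f'$ with
$f'\not\equiv0\pmod p$. The $p$-adic valuation of $f'$ at $q=\zeta$ tends to zero
as $m$ grows. Therefore $\mu\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
At $q=\zeta$ we have $\theta_{r+2i}=\theta_{r-2i}$. So each polynomial
$(x^i+x^{-i})[r]_x=[r+2i]_x+[r-2i]_x$ is an eigenvector of $T$, and $T$ descends
to $A_m$. By \eqref{tj} and \eqref{tr}, $F_{\tK(a)}-T^aF_{\tK}$ vanishes in every
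$A_m$. It is therefore zero, by Lemma \ref{limit}.

The image of $q^{-c(K)}F_{\tK}$ in $A_m$ is $\sum_j(\Tr E_j^n)[j]_x$. Suppose
first that $n=p$. By Lemma \ref{dwork}, this image is congruent to
$\sum_jt_j(K)^p[j]_x$ modulo $p$. On $A_m/pA_m$, the substitution $q\mapsto q^p$
raises the coefficient of each $[j]_x$ to the $p$-th power. So the last sum is
also the image of $F_K(x,q^p)$ modulo $p$. Lemma \ref{limit} gives
$F_{\tK}\equiv q^{c(K)}F_K(x,q^p)\pmod p$.

In general, write $q^{-c(K)}F_{\tK}=\sum_{i=0}^{p-1}q^iF_i(x,q^p)$ with
$F_i\in\widehat R$. For $m\ge2$, the elements $1,\zeta,\dots,\zeta^{p-1}$ form a
basis of $A_m$ over its subring $\Zp[\zeta^p][X]/([r]_x)$. By
Lemma \ref{dwork}, the image of $F_i(x,q^p)$ lies in $p^kA_m$ for $i\ne0$. By
Lemma \ref{limit}, these series are divisible by $p^k$. Any $F\in R$ congruent to
$F_0$ modulo $p^k$ has the required property.
\end{proof}

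\end{document}
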